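\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[totalwidth=15cm,totalheight=22cm,hmarginratio=1:1]{geometry}

\newtheorem{defi}{Definition}[section]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{oss}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Tw}{\mathrm{Tw}}
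\newcommand{\sr}{\mathrm{sr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Cone}{\mathrm{Cone}}

\title[The augmented moduli space of maximal representations]{Fenchel-Nielsen coordinates on the augmented moduli space of maximal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define an augmented deformation space of maximal representations into an arbitrary Hermitian Lie group, prove that the representations of the closed surface are dense in it, and describe it by Fenchel-Nielsen coordinates. For $\PSL(2,\R)^2$ this is Tamburelli's theorem on anti-de Sitter structures. The charts are all cells exactly when the group is a power of $\PSL(2,\R)$. For $\mathrm{PO}_0(2,n+1)$ we show that maximal surfaces give a continuous and proper map from the augmented space to the bundle of regular quartic differentials.
\end{abstract}

\maketitle
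\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Maximal representations of surface groups into Hermitian Lie groups form one of the main families of higher Teichm\"uller spaces (\cite{BIW}). For $\PSL(2,\R)^2$ they are the holonomies of globally hyperbolic maximal Cauchy-compact anti-de Sitter three-manifolds (\cite{Mess}). Tamburelli enlarged this deformation space by the structures that arise when a multi-curve is pinched, and proved that Fenchel-Nielsen coordinates extend to the larger space: modulo Dehn twists, each pinched curve contributes a factor $\R^4$ (\cite[Theorem B]{Tam}). His result parallels that of Loftin and Zhang (\cite{LZ}) on Loftin's augmented space of convex projective structures (\cite{Lof}). A conjectural picture for other Hitchin components is described in \cite{Can}.

In both theorems the group is split of rank two, the holonomy of a curve has centraliser $\R^2$, and the way a curve is pinched is recorded by a sign. For a general Hermitian group the holonomy of a curve can have rotational and unipotent parts, its centraliser jumps in dimension, and its limits on the two sides of the curve need not be conjugate.

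The aim of this paper is to extend Tamburelli's theorem to all Hermitian groups and to all components of maximal representations. Let $G$ be the identity component of the isometry group of a Hermitian symmetric space of non-compact type. Let $S$ be a closed oriented surface of genus at least $2$, and let $\RR(S)$ be the space of conjugacy classes of maximal representations of $\pi_1(S)$ into $G$. We define a stratified space $\RR(S)^{aug}=\bigcup_{\D}\RR(S,\D)$. A point of $\RR(S,\D)$ consists of a maximal representation of each component of $S\setminus\D$ and a \emph{direction} at each loxodromic end, subject to a compatibility condition across each curve of the multi-curve $\D$. Directions generalise the two types of sawteeth of anti-de Sitter geometry.

The coordinates take values in the stabiliser $L$ of two transverse points of the Shilov boundary. This is a reductive group, with transposition $g\mapsto g^*$ and maximal compact subgroup $K$. For $G=\mathrm{PSp}(2r,\R)$, for instance, $L=\mathrm{GL}(r,\R)/\pm1$. A curve carries a length parameter on each side and a twist parameter, which form a point of
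\[
 \GG=\{(g,g',H)\in L^3 \ | \ g \text{ has spectral radius less than } 1,\ \ gH=Hg'^*\}\ .
\]
The Dehn twist acts by $H\mapsto gH$. The role of $\R^4$ is played by an explicit locally compact space $\NN$, obtained by adding to $\GG/\Z$ the compatible pairs of ends.

\begin{thmA}
Let $\D$ be a multi-curve with $m$ components, let $\PP\supset\D$ be a pants decomposition with $N$ curves, and let $\Tw_\D$ be the group generated by the Dehn twists about $\D$. Then $\RR(S)^{aug,\D}=\bigcup_{\D'\subset\D}\RR(S,\D')$ is open and $\Tw_\D$-invariant, and the length and twist parameters give a homeomorphism
\[
 \Phi_{\PP,\D}:\RR(S)^{aug,\D}/\Tw_\D\longrightarrow \ZZ/K^{|\chi(S)|}\ .
\]
Here $\ZZ\subset\GG^{N-m}\times\NN^m$ is defined by asking that, in each pair of pants, the three length parameters make $g_1(g_2^*)^{-1}g_3$ symmetric and positive definite.

Moreover, $\RR(S)$ is dense in $\RR(S)^{aug}$, and every sequence in $\RR(S)$ that converges on each component of $S\setminus\D$ has a subsequence that converges in $\RR(S)^{aug,\D}/\Tw_\D$.
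\end{thmA}

Density says that the compatibility condition is the only obstruction to opening the nodes. It is immediate in the anti-de Sitter case. In general, opening one node forces the representation to move on the rest of the surface, and the equations to be solved may be singular.

The charts of \cite{Tam} and \cite{LZ} are cells. We determine exactly when this persists.

\begin{thmB}
If $G=\PSL(2,\R)^r$, then $\RR(S)^{aug,\D}/\Tw_\D\cong(\R_{>0}^r\times\R^r)^{N-m}\times\R^{2rm}$. For every other $G$, and $\D$ a non-separating curve, this space has an open subset homeomorphic to $\R^d\times\Cone(\Theta)$, where $\Theta$ is a finite disjoint union of tori of dimension $1+\mathrm{rank}(K)\geq2$, and the apex corresponds to the pinched structures. In particular, it is not an orbifold.
\end{thmB}

The groups $\mathrm{PO}_0(2,n+1)$ act on the pseudo-hyperbolic spaces $\h^{2,n}$, and $\h^{2,1}$ is anti-de Sitter space. For these groups a direction is the vertex of a light-like sawtooth, so every component of a point of $\RR(S)^{aug}$ determines a closed curve in $\partial_\infty\h^{2,n}$. Let $\mathcal{Q}(S)$ be the bundle of regular quartic differentials over the augmented Teichm\"uller space.

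\begin{thmC}
Let $G=\mathrm{PO}_0(2,n+1)$ with $n\geq1$. Convergence in $\RR(S)^{aug}$ is equivalent to convergence of the holonomies and Hausdorff convergence of the curves at infinity. The conformal structure and the quartic differential of the maximal surfaces spanned by these curves define a continuous, proper, stratum-preserving map $\Psi:\RR(S)^{aug}\to\mathcal{Q}(S)$, which is surjective if $n\geq2$.
\end{thmC}

For $n=1$ our space is therefore the one in \cite{Tam}, and Theorems A and B with $r=2$ recover the main theorem of that paper. In rank at least three, Hausdorff limits of curves depend on both sides of a node (Remark \ref{rmk:rank3}), which is why we work with directions. We make no claim about minimal surfaces in that range.

The coordinates on a single stratum are essentially known. Strubel (\cite{Str}) constructed them for $\mathrm{Sp}(2r,\R)$, and our derivation uses the non-commutative shears of \cite{AGRW}, \cite{GRW} and \cite{Rog}. The degenerating families of Lemma \ref{lm:conj} are suggested by the wonderful compactification, as used in \cite{Bal}. The first step in the proof of density is a nodal version of Goldman's description of the singular points of representation varieties (\cite{Gol}).

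\subsection*{Outline of the paper}
Section \ref{sec:model} collects what we need on Hermitian groups and boundary maps. We define the augmented deformation space in Section \ref{sec:aug} and coordinates on its strata in Section \ref{sec:coord}. Theorems A and B are proved in Section \ref{sec:main}, and Theorem C in Section \ref{sec:max}.

\section{The tube domain model}\label{sec:model}

\subsection{The cone and its group}
We recall some standard facts (\cite{KW}, \cite{FK}, \cite{CO}). A maximal subdomain of tube type in the symmetric space of $G$ can be written as $V+i\Omega$. Here $V$ is a Euclidean Jordan algebra with unit $\e$, determinant $\det$ and open cone of squares $\Omega$. We write $x<y$ if $y-x\in\Omega$. The Shilov boundary $\check S$ of $G$ contains $V$ and a point $\infty$, and invertible elements $x_k$ tend to $\infty$ if and only if $x_k^{-1}\to0$.

The group $G$ contains the translations $T_x$, $x\in V$, and a homomorphic image of $\mathrm{SL}(2,\R)$ acting by M\"obius transformations. In the latter we single out
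\[
 T=T_{\e}=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \iota=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \omega=\iota T^{-1},\qquad \epsilon=\iota^2\ .
\]
Thus $\iota(x)=-x^{-1}$, and $\omega$ has order three and maps $0\mapsto\e\mapsto\infty\mapsto0$.

The stabiliser $L$ of $(0,\infty)$ has finite index in the real points of a connected complex reductive group. It acts linearly on $V$ with compact kernel, and transitively on $\Omega$. The stabiliser $K$ of $\e$ is maximal compact in $L$ and commutes with $\mathrm{SL}(2,\R)$. The element $\epsilon$ is central in $L$ and acts trivially on $V$. For $g\in L$ put $g^*=\iota g^{-1}\iota^{-1}$, which acts on $V$ as the adjoint of $g$. The map $g\mapsto g^{-*}=(g^*)^{-1}$ is the Cartan involution. Elements of the form $X^*X$ are called \emph{positive}. We denote by $\sr(g)$ the spectral radius of $g$ on $V$.

Dilations split off, so that $L=\R_{>0}\times M$, where $M$ preserves $\det$. Accordingly $\Omega\cong\R\times Y$ via $(s,y)\mapsto e^sy$, where $Y=\{y\in\Omega\,|\,\det y=1\}=M/K$ is a symmetric space of non-positive curvature. Let $\overline Y=Y\cup\partial Y$ be its visual compactification. The inversion $y\mapsto y^{-1}$ is the geodesic symmetry at $\e$ and extends to $\overline Y$. Two points of $\partial Y$ are \emph{opposite} if a geodesic joins them.

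Write $\mathfrak m=\mathfrak k\oplus\mathfrak p$ for the Cartan decomposition, and $\langle\cdot,\cdot\rangle$ for the restriction to $\mathfrak m$ of the Killing form of $G$. For $v\in\mathfrak p$ let $M_v$ be the centraliser of $v$ in $M$, and let $U_v=\{u\in M\,|\,e^{-tv}ue^{tv}\to1\text{ as }t\to+\infty\}$. Multiplication embeds $U_v\times M_v\times U_{-v}$ as an open subset of $M$, and $M=KM_vU_{\pm v}$. If $v\neq0$, the group $U_vM_v$ is the stabiliser of $[v]=\lim_{t\to+\infty} e^{tv}\e\in\partial Y$.

A pair in $\check S$ is \emph{transverse} if it lies in the $G$-orbit of $(0,\infty)$. A triple is \emph{maximal} if it lies in the orbit of $(0,\e,\infty)$. For $x\in V$, the triple $(x,y,\infty)$ is maximal if and only if $y\in x+\Omega$. An element of $G$ is \emph{loxodromic} if it is conjugate to some $g\in L$ with $\sr(g)<1$. It then has a unique attracting and a unique repelling fixed point in $\check S$, and these vary continuously.

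\subsection{Boundary maps}
Let $\Gamma$ be the fundamental group of an oriented surface of finite type and negative Euler characteristic, realised as a lattice in $\PSL(2,\R)$. A map from a subset of $\partial\h^2$ to $\check S$ is \emph{monotone} if it sends positively oriented triples to maximal triples. We use the following results of Burger, Iozzi and Wienhard (\cite[Theorems 1 and 8, and Section 3]{BIW}).
\begin{itemize}
\item Maximal representations form a closed set. When the surface is cut along a multi-curve, a representation is maximal if and only if its restrictions to all the pieces are.
\item A representation $\rho:\Gamma\to G$ is maximal if and only if there is a left-continuous, equivariant, monotone map $\xi:\partial\h^2\to\check S$.
\end{itemize}
Once two values of a monotone map are moved to $0$ and $\infty$, it becomes an increasing map into $V$. Hence the one-sided limits $\xi(t^\pm)$ exist.

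\begin{lemma}\label{lm:cont}
The map $\xi$ is continuous at every point that is not a cusp. If $\gamma\neq1$ is not peripheral, then $\rho(\gamma)$ is loxodromic and $\xi$ sends the attracting point of $\gamma$ to that of $\rho(\gamma)$. In particular, $\xi$ is unique.
\end{lemma}
\begin{proof}
Let $t$ be a point that is not a cusp, and put $x=\xi(t^-)$, $y=\xi(t^+)$. For $s_1<t<s_2$ and $x_i=\xi(s_i)$, consider the $G$-invariant cross ratio
\[
 b(s_1,t,s_2)=\frac{\det(y-x_1)}{\det(x-x_1)}\cdot\frac{\det(x_2-x)}{\det(x_2-y)}\ .
\]
The second factor is at least $1$. The first is at least $1+\mathrm{tr}\big((x-x_1)^{-1}(y-x)\big)$, which tends to infinity as $s_1\uparrow t$ unless $x=y$.

Since $t$ is a conical limit point, there are an interval $[s_1,s_2]$ and $\gamma_k\in\Gamma$ such that $\gamma_kt$ converges to an interior point of the interval, while $\gamma_k^{-1}[s_1,s_2]$ shrinks to $t$. The numbers $b(\gamma_k^{-1}s_1,t,\gamma_k^{-1}s_2)=b(s_1,\gamma_kt,s_2)$ are bounded, so $x=y$.

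If $\gamma$ is not peripheral, move the images of its attracting and repelling points to $0$ and $\infty$. Then $\rho(\gamma)=g\in L$, and by continuity $g^kw\to0$ for some $w\in\Omega$. As $\{x\,|-w<x<w\}$ is a neighbourhood of $0$, we get $\sr(g)<1$. Uniqueness follows because attracting points are dense in $\partial\h^2$.
\end{proof}

The \emph{limit set} of $\rho$ is the closure of the image of $\xi$. For $\gamma\neq1$ we put $\rho(\gamma)^\pm=\lim_{k\to+\infty}\rho(\gamma)^{\pm k}\xi(t)$, where $t$ is any point not fixed by $\gamma$. These two points do not change when $\rho$ is restricted to a subsurface containing $\gamma$.

We orient primitive peripheral elements so that they act as positive translations when their cusp is at infinity. For such a $\gamma$, move $\rho(\gamma)^-$ to $\infty$ and a point $\xi(t)$ as above to $0$. Then
\begin{equation}\label{eq:per}
 \rho(\gamma)=\epsilon\,T_c\,g\ ,\qquad c\in\Omega,\quad g\in L\ .
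\end{equation}
We call $g$ the \emph{length parameter} of $\gamma$. It is well defined up to conjugation in $L$.

\begin{lemma}\label{lm:per}
Let $a=\epsilon T_cg$ with $c\in\Omega$ and $g\in L$. Then $a^{-k}0\to\infty$ if and only if $\sr(g)\leq1$. Moreover, $a^k0$ converges in $V$ if and only if $\sr(g)<1$, and then its limit is $z=(1-g)^{-1}c\in\Omega$.
\end{lemma}
\begin{proof}
We have $a^{-k}0=-\sum_{j=1}^kg^{-j}c$. By Dini's theorem, this tends to $\infty$ if and only if its scalar product with every non-zero $w\in\overline\Omega$ diverges. Since $c\in\Omega$, this means that $\sum_j|(g^*)^{-j}w|=\infty$. If $\sr(g)>1$, the series converges for a Perron-Frobenius eigenvector $w$ of $g^*$. If $\sr(g)\leq1$, then $g^{-*}$ has no eigenvalue of modulus less than $1$, so the terms do not tend to $0$. The second statement follows from $a^k0=\sum_{j=0}^{k-1}g^jc$ and the last argument in the proof of Lemma \ref{lm:cont}.
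\end{proof}

Thus length parameters satisfy $\sr(g)\leq1$, with strict inequality exactly when $\rho(\gamma)^+$ and $\rho(\gamma)^-$ are transverse. In that case $\rho(\gamma)=\epsilon T_zgT_{-z}$ is loxodromic.

\subsection{Limits of conjugate elements}
Write $A_s$ for the semisimple part of $A$. In a real reductive linear group, the limits of two termwise conjugate sequences have conjugate semisimple parts. This expresses the fact that the closed conjugacy classes form a Hausdorff quotient (\cite{RS}, \cite{Par}). We need a version that keeps track of the conjugating elements.

\begin{lemma}\label{lm:conj}
Let $A,B\in M$ and $\eta,\zeta\in\partial Y$.

\emph{(a)} Suppose that $A_kC_k=C_kB_k$ in $M$, with $A_k\to A$, $B_k\to B$, $C_k\e\to\eta$ and $C_k^{-1}\e\to\zeta$. Then $A\eta=\eta$, $B\zeta=\zeta$, and there is $H\in M$ such that $A_sH=HB_s$ and $H\zeta$ is opposite to $\eta$.

\emph{(b)} Suppose that the conclusion of \emph{(a)} holds. Then there are $v\in\mathfrak p$, a smooth path $a_t\in\exp\mathfrak p$ in the centre of $M_v$ such that $\Ad(a_t^{-1})$ tends to $0$ on the Lie algebra of $U_v$, and elements $h\in K$, $h'\in KM_v$, $l\in M_v$, $u\in U_v$, $\bar u\in U_{-v}$, such that
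\begin{equation}\label{eq:fam}
 A_t=h\,u\,l\,(a_t\bar ua_t^{-1})\,h^{-1},\qquad B_t=h'\,(a_t^{-1}ua_t)\,l\,\bar u\,h'^{-1},\qquad C_t=h\,a_t\,h'^{-1}
\end{equation}
satisfy the hypotheses of \emph{(a)} as $t\to+\infty$. If we only assume that $A_s$ and $B_s$ are conjugate, the same holds with the conditions on $\eta$ and $\zeta$ omitted.
\end{lemma}
\begin{proof}
(a) Use the Cartan decomposition of $C_k$, pass to a subsequence, and conjugate $A_k$ and $B_k$ by convergent sequences in $K$. We may then assume that $C_k=\exp v_k$, with $v_k$ in a fixed maximal abelian subspace of $\mathfrak p$ and $v_k/|v_k|\to v$. Thus $\eta=[v]$, $\zeta=[-v]$ and $C_k\in M_v$.

The distance $d(A_kC_k\e,C_k\e)=d(B_k\e,\e)$ is bounded, so $A\eta=\eta$. Likewise $B\zeta=\zeta$. Write $A=ul\in U_vM_v$ and $B=l'\bar u\in M_vU_{-v}$. For large $k$, both $A_k$ and $B_k$ lie in $U_vM_vU_{-v}$. Their middle factors converge to $l$ and $l'$ and are conjugate by $C_k$. Hence $l_s$ and $l'_s$ are conjugate in $M_v$. Since $A_s$ is $U_v$-conjugate to $l_s$ and $B_s$ is $U_{-v}$-conjugate to $l'_s$, we find $H\in U_vM_vU_{-v}$ with $A_sH=HB_s$. The point $H\zeta\in U_v\zeta$ is opposite to $\eta$.

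(b) The identity $A_tC_t=C_tB_t$ holds for all values of the parameters. At first allow $h,h'$ to be arbitrary in $M$, so that we may conjugate $(A,\eta)$ and $(B,\zeta)$ independently. We may then assume that $A_s=B_s=l$, $\eta=[v_0]$ and $\zeta=[-v_0]$. If no directions are given, take $v_0=0$.

Parabolic subgroups contain the Jordan components of their elements, so $l\in M_{v_0}$. After a conjugation in $M_{v_0}$, the centraliser $R$ of $l$ in $M_{v_0}$ is stable under $*$. The $M_{v_0}$-components of the unipotent parts of $A$ and $B$ are unipotent elements of $R$. Choose $v_1\in\mathfrak p$ in the Lie algebra of $R$ so that $R\cap U_{\pm v_1}$ are the unipotent radicals of minimal parabolic subgroups of $R$. Conjugating $A$ and $B$ independently by elements of $R$, we move these two unipotent elements into $U_{v_1}$ and $U_{-v_1}$.

Put $v=v_0+\delta v_1$ with $\delta>0$ small. Then $A=ul$ and $B=l\bar u$, with $u\in U_v$, $\bar u\in U_{-v}$ and $l\in M_v$. The path $a_t=\exp(tv_0+\sqrt t\,v_1)$ has the required properties.

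Finally, we may multiply $h$ on the right by an element of $U_v$, $h'$ by an element of $U_{-v}$, and both by a common element of $M_v$, adjusting $u,l,\bar u$ so that the limits do not change. This achieves $h\in K$ and $h'\in KM_v$.
\end{proof}

\section{Augmented deformation space}\label{sec:aug}

\subsection{Regular structures}
Let $\rho$ be a maximal representation of a punctured surface, and let $\gamma$ be a peripheral element whose length parameter satisfies $\sr(g)<1$. We then say that the puncture is \emph{loxodromic}. The \emph{gap} of $\gamma$ is the set of $x\in\check S$ such that $(\rho(\gamma)^+,x,\rho(\gamma)^-)$ is maximal. Any $f\in G$ with $f(0,\infty)=(\rho(\gamma)^+,\rho(\gamma)^-)$ identifies the gap with $\Omega=\R\times Y$. As $f$ is unique up to $L$, the bordification $\R\times\overline Y$ of the gap is well defined. A \emph{direction} at the puncture is a point of $\partial Y$ fixed by $\rho(\gamma)$.

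\begin{defi}
A \emph{regular structure} is a maximal representation together with a direction at each loxodromic puncture, up to the action of $G$.
\end{defi}

An \emph{end} is either an element $g\in L$ with $\sr(g)=1$, or a pair $(g,\eta)$ with $\sr(g)<1$ and $\eta\in\partial Y$ fixed by $g$. In the normalisation \eqref{eq:per} the gap is $T_z\Omega$. So every puncture of a regular structure determines an end, up to the action of $L$.

\begin{defi}\label{def:comp}
Two ends, with length parameters $g$ and $g'$, are \emph{compatible} if there is $H\in L$ such that $g_sH=H(g'_s)^*$ and, when they have directions $\eta$ and $\eta'$, the point $H(\eta'^{-1})$ is opposite to $\eta$.
\end{defi}

This relation is symmetric and depends only on the $L$-orbits of the two ends.

\subsection{The augmented deformation space}
From now on $S$ is closed. For a multi-curve $\D$, possibly empty, let $\RR(S,\D)$ be the set of tuples of regular structures on the components of $S\setminus\D$ whose ends are compatible across each curve of $\D$. We call these curves the \emph{nodes}, and we put $\RR(S)^{aug}=\bigcup_\D\RR(S,\D)$.

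Let $\mu\in\RR(S,\D')$ with $\D'\subset\D$, and let $S_i$ be a component of $S\setminus\D$. The component of $\mu$ containing $S_i$ restricts to a maximal representation of $\pi_1(S_i)$. At a loxodromic puncture $\gamma$ of this restriction we define the \emph{profile} of $\mu$, a subset of the bordified gap $\R\times\overline Y$:
\begin{itemize}
\item if $\gamma\in\D'$, it is $\R\times\{\eta\}$, where $\eta$ is the direction of $\mu$;
\item otherwise, it is the intersection of the gap with the limit set of that component of $\mu$.
\end{itemize}

\begin{defi}\label{def:conv}
A sequence $\mu_k$ \emph{converges} to $\mu\in\RR(S,\D)$ if the nodes of $\mu_k$ are eventually contained in $\D$ and, for every component $S_i$ of $S\setminus\D$, there are representatives such that:
\begin{enumerate}
\item the restrictions of the holonomies of $\mu_k$ to $\pi_1(S_i)$ converge to the holonomy of $\mu$;
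\item at each loxodromic puncture of $\mu$ on $S_i$, with direction $\eta$, the profiles of $\mu_k$ accumulate in $\R\times\overline Y$ only on $\R\times\{\eta\}$.
\end{enumerate}
In \emph{(2)} the gaps are identified with $\Omega$ by a convergent sequence in $G$. A subset of $\RR(S)^{aug}$ is \emph{closed} if it contains the limits of its convergent sequences.
\end{defi}

No pants decomposition is involved, and the mapping class group acts by homeomorphisms. Dehn twists about $\D$ change neither the restrictions nor the profiles. Hence applying arbitrary elements of $\Tw_\D$ to the $\mu_k$ does not affect convergence to a point of $\RR(S,\D)$.

\begin{oss}\label{rmk:ads}
For $G=\PSL(2,\R)^2$ we have $L=\R_{>0}^2$ and $Y=\R$. A direction is a sign, which is the type of the sawtooth in \cite{Tam}. Two ends are compatible when they have the same pair of hyperbolic lengths and the same sign.
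\end{oss}

\begin{oss}\label{rmk:rank3}
Let $G=\PSL(2,\R)^3$ and $\rho_k=(j_1,j_2,j_{3,k})$, where $j_{3,k}$ is twisted more and more along a separating curve. Normalise $\rho_k$ on one side of the curve. Any Hausdorff limit of the limit sets projects onto the graph of the homeomorphism conjugating $j_1$ to $j_2$. Given $j_1$, it thus determines $j_2$ on the \emph{other} side as well. So, in higher rank, such limits cannot be described by data attached to one component.
\end{oss}

\section{Fenchel-Nielsen coordinates}\label{sec:coord}
Realise the fundamental group of a pair of pants as the level two subgroup of $\PSL(2,\Z)$. It is generated by $\gamma_j=\omega^jT^2\omega^{-j}$, $j\in\Z/3$, with the relation $\gamma_1\gamma_2\gamma_3=1$, and the cusps of $\gamma_1,\gamma_2,\gamma_3$ are $0,1,\infty$. A \emph{frame} of a maximal representation $\rho$ is an element of $G$ sending $(0,\e,\infty)$ to $(\rho(\gamma_1)^-,\rho(\gamma_2)^-,\rho(\gamma_3)^-)$. It is unique up to $K$. If we conjugate $\rho$ so that the frame is the identity, then $\omega^{-j}\rho(\gamma_j)\omega^j$ has the form \eqref{eq:per}, and this defines length parameters $g_j\in L$. A change of frame conjugates all of them by the same element of $K$.

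\begin{prop}\label{prop:pants}
The length parameters give a homeomorphism from the space of maximal representations for which the identity is a frame onto the set of $(g_1,g_2,g_3)\in L^3$ such that $\sr(g_j)\leq1$ and
\begin{equation}\label{eq:pants}
 g_1\,g_2^{-*}\,g_3\ \text{ is positive}\ .
\end{equation}
Moreover, the points $\rho(\gamma_j)^-$ depend continuously on the maximal representation $\rho$.
\end{prop}
\begin{proof}
We first describe all pairs $(\rho,\psi)$, where $\psi$ is an equivariant monotone map on the set of cusps with $\psi(0,1,\infty)=(0,\e,\infty)$. The neighbours of $\Delta=(0,1,\infty)$ in the Farey tessellation are the ordered triangles $\Delta_j=\omega^j\iota\omega^j\Delta$, and $\gamma_j\Delta_j=\Delta_{j-1}$. Choose $f_j\in G$ sending $(0,\e,\infty)$ to $\psi(\Delta_j)$ and such that $\rho(\gamma_j)f_j=f_{j-1}$. Since $\Delta_j$ and $\Delta$ share the edge $\omega^j(0,\infty)$, we have $f_j=\omega^jX_j^{-1}\iota\omega^j$ for some $X_j\in L$. Using $\omega^{-1}=T\iota^{-1}$ we find
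\begin{equation}\label{eq:shear}
 \omega^{-j}\rho(\gamma_j)\,\omega^j=\omega^{-j}f_{j-1}f_j^{-1}\omega^j=\epsilon\,TX_{j-1}^*TX_j=\epsilon\,T_{c_j}g_j\ ,
\end{equation}
where $g_j=X_{j-1}^*X_j$ and $c_j=\e+X_{j-1}^*\e$.

Conversely, any $X_1,X_2,X_3\in L$ define a representation by \eqref{eq:shear}, and an equivariant map $\psi$ on the cusps. This map sends the vertex of $\Delta_j$ not in $\Delta$ to $\omega^j(-X_j^{-1}\e)$. It is therefore monotone on each pair of adjacent triangles, and so on all cusps by transitivity of the order. Its left limits form a boundary map, so $\rho$ is maximal.

We have $g_1g_2^{-*}g_3=X_3^*X_3$. Given $g_j$ satisfying \eqref{eq:pants}, let $X_3$ be the positive square root of this product, and put $X_1=X_3^{-*}g_1$ and $X_2=X_1^{-*}g_2$. Then $X_2^*X_3=g_3$. Every other solution is $(kX_1,kX_2,kX_3)$ with $k\in K$, and gives the same $c_j$. So the pairs $(\rho,\psi)$ correspond homeomorphically to the solutions of \eqref{eq:pants}. By Lemma \ref{lm:per}, $\psi$ sends the cusp of $\gamma_j$ to $\rho(\gamma_j)^-$ if and only if $\sr(g_j)\leq1$. This proves the first statement.

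Now let $\rho_k\to\rho$, and let $\psi_k$ be the equivariant map sending the cusp of $\gamma_j$ to $\rho_k(\gamma_j)^-$. Pass to a subsequence so that $\psi_k\to\psi$ pointwise. If a cusp $p$ lies between the attracting points $s,t$ of two non-peripheral elements, then $\psi_k(p)$ lies between $\xi_k(s)$ and $\xi_k(t)$. By Lemma \ref{lm:cont} these converge to $\xi(s)$ and $\xi(t)$. Hence $\psi$ is monotone. Frames of $\rho_k$ can then be chosen to converge, and the parameters $g_j$ of $(\rho,\psi)$ are limits of those of $(\rho_k,\psi_k)$. They satisfy $\sr(g_j)\leq1$, so $\psi$ sends the cusp of $\gamma_j$ to $\rho(\gamma_j)^-$.
\end{proof}

Next consider a curve $\gamma$ along which two framed pairs of pants, possibly the same one, are glued. In the normalisations \eqref{eq:shear} of the two sides, its holonomies are $a=\epsilon T_cg$ and $a'=\epsilon T_{c'}g'$. A gluing is an element $F\in G$ with $Fa'F^{-1}=a^{-1}$. The glued representation is maximal and $\gamma$ is not peripheral in it. So $\sr(g)<1$ and $\sr(g')<1$ by Lemmas \ref{lm:cont} and \ref{lm:per}. Let $z,z'\in\Omega$ be the attracting points of $a,a'$. Then $F$ sends $(z',\infty)$ to $(\infty,z)$, so
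\begin{equation}\label{eq:glue}
 F=T_z\,H\,\iota\,T_{-z'}\qquad\text{with } H\in L\ ,
\end{equation}
and the equation $Fa'F^{-1}=a^{-1}$ becomes $gH=Hg'^*$. We call $H$ the \emph{twist parameter}. Exchanging the two sides replaces it with $\epsilon H^*$. The Dehn twist $F\mapsto aF$ replaces it with $\epsilon gH$.

To make the last formula independent of $\epsilon$, from now on we record $\epsilon g$ and $\epsilon g'$ only through $g$ and $g'$, and let the generator of $\Z$ act on $\GG$ by
\[
 (g,g',H)\longmapsto(g,g',\epsilon gH)\ .
\]
The element $\epsilon$ is trivial if $G$ is of tube type, and was omitted in the introduction. In all cases it lies in the centre of $L$ and in $K$, and it acts trivially on $V$ and on $\overline Y$.

Let $\KK$ be the product of one copy of $K$ for each pair of pants. It acts on the parameters by changing the frames: if $k,k'$ are its components on the two sides of a curve, then $(g,g',H)\mapsto(kgk^{-1},k'g'k'^{-1},kHk'^{-1})$.

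\begin{prop}\label{prop:FN}
Fix a pants decomposition of a surface of finite type. Conjugacy classes of maximal representations correspond bijectively to $\KK$-orbits of the following data: length parameters as in Proposition \ref{prop:pants} for each pair of pants, and a twist parameter with $(g,g',H)\in\GG$ for each interior curve.

If representations converge, then frames can be chosen to converge, and the parameters converge. If the parameters converge to data of this kind, then representations and frames can be chosen to converge.
\end{prop}
\begin{proof}
A flat $G$-bundle on the surface is the same as a flat bundle on each pair of pants together with a gluing along each curve. It is maximal if and only if its restrictions are. The statement follows from Proposition \ref{prop:pants} and \eqref{eq:glue}, because $z$ and $z'$ are continuous functions of the length parameters.
\end{proof}

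\section{Coordinates on the augmented moduli space}\label{sec:main}

\subsection{The coordinates}
For $(g,g',H)\in\GG$ write
\begin{equation}\label{eq:split}
 g=e^{-\lambda}A,\qquad g'=e^{-\lambda}A',\qquad H=e^{-\theta\lambda}C,\qquad\text{with } A,A',C\in M\ .
\end{equation}
Put $B=A'^*$, so that $AC=CB$. The number $\tau=-\log\sr(g)=\lambda-\log\sr(A)$ is an arbitrary positive real, and $\lambda\geq\tau$. The Dehn twist acts by $(\theta,C)\mapsto(\theta+1,\epsilon AC)$. We call $H$ \emph{reduced} if $\theta\in[0,1]$. Note that \eqref{eq:pants} involves only the $M$-components of the length parameters.

Let $\NN$ be the disjoint union of $\GG/\Z$ and the set of compatible pairs of ends. To topologise it, let $\overline M$ be the compactification of $M$ in which a divergent sequence $C_k$ tends to $(\eta,\eta')\in\partial Y\times\partial Y$ if $C_k\e\to\eta$ and $C_k^*\e\to\eta'$. Let $\widehat\NN$ be the closure of the set of reduced data $(g,g',\theta,C)$ in $L\times L\times[0,1]\times\overline M$. We map a point of $\widehat\NN$
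\begin{itemize}
\item to its class in $\GG/\Z$, if $\sr(g)<1$ and $C\in M$;
\item to the pair of ends $(g,\eta),(g',\eta')$, if $\sr(g)<1$ and $C=(\eta,\eta')$;
\item to the pair of ends $g,g'$, if $\sr(g)=1$.
\end{itemize}
Since $C^{-1}\e=(C^*\e)^{-1}$, Lemma \ref{lm:conj} with $\zeta=\eta'^{-1}$ and the fact preceding it show that this is a well-defined surjection $\widehat\NN\to\NN$. We give $\NN$ the quotient topology.

The equivalence relation is closed. Indeed, if $C_k\to(\eta,\eta')$, then $\epsilon A_kC_k\to(A\eta,A'\eta')=(\eta,\eta')$. Moreover, $\widehat\NN\to L\times L$ is proper. Hence $\NN$ is locally compact and metrisable, $\GG/\Z$ is open in it, and $\NN\to L\times L$ is proper. A sequence converges to a pair of ends if and only if its length parameters converge and, in the loxodromic case, $C_k\to(\eta,\eta')$. Here $C_k\in\overline M$ comes from any lift to $\widehat\NN$.

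Fix $\D\subset\PP$ and let $\mu\in\RR(S)^{aug,\D}$. Choose frames for all pairs of pants. Each curve of $\PP\setminus\D$ then gives a point of $\GG$. Each curve of $\D$ gives a point of $\NN$, namely the pair of ends if it is a node, and the class of $(g,g',H)$ otherwise. This defines $\Phi_{\PP,\D}(\mu)\in\ZZ/\KK$.

\begin{lemma}\label{lm:profile}
Suppose that $\mu_k$ and $\mu$ satisfy Definition \ref{def:conv}, except possibly for condition \emph{(2)}, and choose convergent frames. Let $\gamma$ be a loxodromic node of $\mu$, with directions $\eta,\eta'$. Then the profiles of $\mu_k$ on each side of $\gamma$ meet a fixed compact subset of $\R\times\overline Y$. Condition \emph{(2)} holds on both sides if and only if $C_k\to(\eta,\eta')$.
\end{lemma}
\begin{proof}
There is nothing to prove for the terms that have $\gamma$ as a node. For the others, identify the gap with $\Omega$ by $T_{z_k}$. In its own normalisation, the limit set of the pair of pants across $\gamma$ contains $0$. By \eqref{eq:glue}, the profile therefore contains the points
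\[
 w_{k,i}=g_k^iH_k(z_k'^{-1})=H_k(g_k'^*)^i(z_k'^{-1})\ ,\qquad i\in\Z\ .
\]
Shifting $i$, we may take $H_k$ reduced. By monotonicity, every point of the profile lies between $w_{k,i+1}$ and $w_{k,i}$ for some $i$. The $\R$-coordinate is increasing for the order of $\Omega$, and at $w_{k,i}$ it equals $-i\lambda_k+O(1)$, where $\lambda_k\to\lambda>0$.

Thus the part of the profile lying over a bounded interval of $\R$ is contained in $C_k\mathcal{C}$, for a compact set $\mathcal{C}\subset\Omega$ independent of $k$. It is non-empty if the interval is large. Its projection to $Y$ stays at bounded distance from $C_k\e$, so condition (2) on this side means that $C_k\e\to\eta$. On the other side $C_k\e$ is replaced by $C_k^*\e$.
\end{proof}

\begin{teo}\label{thm:chart}
The set $\RR(S)^{aug,\D}$ is open and $\Tw_\D$-invariant, and $\Phi_{\PP,\D}$ induces a homeomorphism $\RR(S)^{aug,\D}/\Tw_\D\to\ZZ/\KK$. A sequence in this quotient whose holonomies converge on each component of $S\setminus\D$ has a convergent subsequence.
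\end{teo}
\begin{proof}
Openness and invariance follow from Definition \ref{def:conv}. A point of $\ZZ$ determines the set $\D'\subset\D$ of curves whose coordinate is a pair of ends. Lift the other coordinates in $\GG/\Z$ to $\GG$. By Proposition \ref{prop:FN} we obtain a maximal representation of each component of $S\setminus\D'$, and the coordinates of $\D'$ provide compatible directions. Two choices of lifts differ by an element of $\Tw_\D$, and two choices of frames by an element of $\KK$. So the induced map is a bijection.

Let $\mu_k\to\mu\in\RR(S,\D')$. By Proposition \ref{prop:FN} we can choose frames so that all length parameters converge, as do the twist parameters of $\PP\setminus\D'$. At a node with $\sr(g)=1$ this already gives convergence in $\NN$. At a loxodromic node, convergence follows from Lemma \ref{lm:profile}. Hence the map is continuous.

Conversely, suppose that the coordinates of $\mu_k$ converge to those of $\mu\in\RR(S,\D')$. After changing frames they converge in $\ZZ$. As $\GG/\Z$ is open in $\NN$, the nodes of $\mu_k$ are eventually in $\D'$. After Dehn twists about $\D\setminus\D'$, the parameters of these curves converge in $\GG$. Proposition \ref{prop:FN} gives condition (1) of Definition \ref{def:conv}, and Lemma \ref{lm:profile} gives condition (2). Since $\ZZ/\KK$ is metrisable, the inverse is continuous.

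The last statement follows from Proposition \ref{prop:FN} and the properness of $\NN\to L\times L$.
\end{proof}

The proof also shows that, for $\mu\in\RR(S,\D)$, convergence to $\mu$ in the topology, in the sense of Definition \ref{def:conv}, and in the coordinates $\Phi_{\PP,\D}$ are all equivalent.

\subsection{Opening the nodes}
The next result completes the proof of Theorem A.

\begin{teo}\label{thm:dense}
Every point of $\RR(S)^{aug}$ is the limit of a sequence in $\RR(S)$.
\end{teo}
\begin{proof}
Represent the point in $\ZZ$. For each node, apply Lemma \ref{lm:conj}(b) to $A$, $B=A'^*$ and, if the node is loxodromic, to $\eta$ and $\zeta=\eta'^{-1}$. For every other curve of $\PP$ take $v=0$, $a_t=1$, $h=1$, $h'=C^{-1}$ and $l=A$. We now let the parameters in \eqref{eq:fam} vary in the manifold
\[
 \WW_\gamma=(M\times M\times M_v\times U_v\times U_{-v})/M_v\ ,
\]
where $M_v$ acts by right multiplication on $(h,h')$ and by conjugation on $(l,u,\bar u)$. Put $\WW=\prod_{\gamma\in\PP}\WW_\gamma$, and let $w\in\WW$ be the point just chosen. The group $\KK$ acts on $\WW$ by left multiplication on the $h$ and $h'$.

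For $t\leq\infty$, formula \eqref{eq:fam} assigns to a point of $\WW$ three elements $A_1,A_2,A_3\in M$ for each pair of pants. The $K$-factors in the polar decompositions of the products $A_1A_2^{-*}A_3$ define $\KK$-equivariant maps
\[
 \kappa_t:\WW\to\KK\ ,
\]
where $\KK$ acts on itself by conjugation. We have $\kappa_t\to\kappa_\infty$ locally in $C^1$, and $\kappa_\infty(w)=1$.

It suffices to find $w_t\to w$ with $\kappa_t(w_t)=1$. Indeed, the corresponding $(A_t,B_t,C_t)$ then satisfy \eqref{eq:pants} and have the prescribed limits. Complete them by numbers $\tau_t>0$ tending to the given $\tau$, by $\theta=0$ at the nodes, and by the given $\theta$ elsewhere. We obtain points of $\RR(S)$ that converge to the given point, by Theorem \ref{thm:chart}.

Let $Z<\KK$ be the stabiliser of $w$ and $\mathfrak z$ its Lie algebra. A superscript $Z$ denotes fixed points.

\smallskip
\noindent\emph{Step 1. The annihilator of the image of $d_w\kappa_\infty$ embeds $Z$-equivariantly in $\mathfrak z$.}
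For one pair of pants, the $K$-factor of $A_1A_2^{-*}A_3$ is a submersion $M^3\to K$. So a covector in the annihilator is determined by its pull-backs $\sum_j\langle\beta_j,A_j^{-1}dA_j\rangle$ to these copies of $M^3$, where $\beta_j\in\mathfrak m$. By varying $h$ or $h'$ we can conjugate any single $A_j$. Hence $\Ad(A_j)\beta_j=\beta_j$.

Each pull-back vanishes along the solutions of \eqref{eq:pants}, which are parameterised by $A_j=X_{j-1}^*X_j$. With $y_j=dX_j\,X_j^{-1}$ and $\delta_j=\Ad(X_j)\beta_j$, this reads
\[
 0=\sum_j\langle\delta_j,\,y_{j-1}^*+y_j\rangle=\sum_j\langle\delta_j+\delta_{j+1}^*,\,y_j\rangle\ .
\]
Thus $\delta_{j+1}=-\delta_j^*$. Since the indices run modulo $3$, all $\delta_j$ equal one element $\delta=-\delta^*$. Then
\[
 \beta_j=\Ad(A_j)\beta_j=\Ad(X_{j-1}^*)\delta=-\beta_{j-1}^*\ .
\]
For the same reason, all $\beta_j$ equal one element $\beta_P\in\mathfrak k$ attached to the pair of pants $P$.

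Consider a curve $\gamma$, and let $\beta,\beta'$ be the elements on its two sides. As $\beta'=-\beta'^*$ commutes with $A'=B^*$, the condition of annihilating the image becomes
\[
 \langle\beta,A^{-1}dA\rangle=\langle\beta',B^{-1}dB\rangle\quad\text{on } T\WW_\gamma,\qquad\text{where } A=hulh^{-1},\ B=h'l\bar uh'^{-1}.
\]
Put $b=\Ad(h^{-1})\beta$ and $b'=\Ad(h'^{-1})\beta'$. Varying $u$ gives $b\perp\mathfrak u_v$, that is, $b\in\mathfrak m_v\oplus\mathfrak u_v$. Varying $\bar u$ gives $b'\in\mathfrak m_v\oplus\mathfrak u_{-v}$. Since $h,h'\in KM_v$, both $b$ and $b'$ lie in $\Ad(M_v)\mathfrak k$. As $\mathfrak k\cap(\mathfrak m_v\oplus\mathfrak u_{\pm v})\subset\mathfrak m_v$, both lie in $\mathfrak m_v$. Varying $l$ now gives $b=b'$. This element commutes with $ul$ and $l\bar u$, hence with $u$, $l$ and $\bar u$. Therefore $(\beta_P)$ fixes $w$, which proves Step 1.

\smallskip
\noindent\emph{Step 2. Near $(w,\infty)$, the maps $\kappa_t$ send $\WW^Z$ into a fixed submanifold $\Xi\subset\KK^Z$ of codimension $\dim\mathfrak z^Z$.}
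They send $\WW^Z$ into $\KK^Z$ by equivariance. An element $\boldsymbol\beta=(\beta_P)\in\mathfrak z^Z$ is central in the Lie algebra of $\KK^Z$, so the form $\langle\boldsymbol\beta,k^{-1}dk\rangle$ is closed on $\KK^Z$. Let $\Xi$ be the common zero set of the local primitives of these forms that vanish at $1$. It is enough to show that the forms pull back to zero on $\WW^Z\times(0,\infty)$.

For $\beta\in\mathfrak k$, consider the form $\alpha_\beta(A)=\langle\beta,A^{-1}dA\rangle$ on the centraliser of $\beta$ in $M$. It is additive under products and changes sign under $*$. In particular it vanishes along positive elements. On $\WW^Z\times(0,\infty)$, the three elements $A_j$ of a pair of pants $P$ centralise $\beta_P$, and so do the polar factors of $A_1A_2^{-*}A_3$. The pull-back is therefore
\[
 \sum_P\sum_{j}\alpha_{\beta_P}(A_j)=\sum_{\gamma\in\PP}\big(\alpha_\beta(A_t)-\alpha_{\beta'}(B_t)\big)\ .
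\]
On $\WW^Z$ we also have $\Ad(C_t)\beta'=\beta$. Pairing $\beta'$ with the left logarithmic derivative of $A_tC_t=C_tB_t$ gives $\alpha_\beta(A_t)=\alpha_{\beta'}(B_t)$. This proves Step 2.

\smallskip
Since $Z$ is compact, $\WW^Z$ is a submanifold with tangent space $(T_w\WW)^Z$, and taking $Z$-invariants is exact. By Step 1, the differential of $\kappa_\infty:\WW^Z\to\KK^Z$ at $w$ has corank at most $\dim\mathfrak z^Z$. By Step 2, $\kappa_\infty:\WW^Z\to\Xi$ is then a submersion at $w$. The implicit function theorem, applied to $\kappa_t:\WW^Z\to\Xi$, gives the points $w_t$.
\end{proof}

\subsection{Cells and singularities}

\begin{proof}[Proof of Theorem B]
Let $x$ be a topological generator of a maximal torus of $K$, and let $J$ be its centraliser in $M$. The Lie algebra of $J$ is a Cartan subalgebra (\cite[Proposition 6.60]{Kna}). Centralisers of tori in connected complex reductive groups are connected, so the centraliser of $x$ in the complexification of $L$ is a maximal torus. In particular $J$ is abelian, and $J=J_K\times\exp\mathfrak a$ with $J_K=J\cap K$ and $\mathfrak a\subset\mathfrak p$.

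We first describe $\NN$ over the pairs $(A,B)$ near $(x,x)$. We can write uniquely $A=hyh^{-1}$ and $B=h'y'h'^{-1}$, with $y,y'\in J$ near $x$ and $h,h'\in\exp(\mathfrak j^\perp)$ near $1$. The stabiliser of $x$ in the Weyl group is trivial, so $A$ and $B$ are conjugate only if $y=y'$. In that case the solutions of $AC=CB$ are
\[
 C=h\,c\,\exp\big(\theta\log(x^{-1}y)\big)\,h'^{-1}\ ,\qquad c\in J\ ,
\]
and the Dehn twist acts by $(\theta,c)\mapsto(\theta+1,\epsilon xc)$. Let $\Theta=(\R\times J_K)/\Z(1,\epsilon x)$. This is a compact abelian Lie group of dimension $1+\mathrm{rank}(K)$.

A divergent sequence of such $C$ converges in $\overline M$ exactly when the $\mathfrak a$-component of $c$ converges in the radial compactification $\overline{\mathfrak a}$. Hence $\NN$ is here a trivial bundle over the set of conjugate pairs $(A,B)$. Its fibre is obtained from
\[
 \{\tau\geq0\}\times\overline{\mathfrak a}\times\Theta
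\]
by collapsing $\Theta$ over $\partial\overline{\mathfrak a}$ and collapsing $\{\tau=0\}$ to a point. The cone over the ball $\overline{\mathfrak a}$ is a half-space, and $\Theta$ is collapsed exactly over its boundary. So the fibre is $\R^{\dim\mathfrak a}\times\Cone(\Theta)$.

If $G=\PSL(2,\R)^r$, then $K$ is trivial, $M=J\cong\R^{r-1}$, and condition \eqref{eq:pants} is void. The description above is then global and gives $\NN\cong\R^{r-1}\times\R^{r-1}\times\Cone(S^1)=\R^{2r}$. Also $\GG\cong\R_{>0}^r\times\R^r$. This proves the first statement.

For every other $G$ the group $K$ has positive dimension. Let $\D=\{\gamma\}$ be non-separating. Let $\mathcal B$ be the image of $\ZZ$ under the map that replaces the coordinate of $\gamma$ by $(A,B)$. Choose an oriented simple cycle through $\gamma$ in the dual graph of $\PP$. Put $(A,A')=(x,x^{-1})$ on the edges of the cycle and $(A,A')=(1,1)$ on the others, and put $\lambda=1$ and $H=1$ everywhere. This solves \eqref{eq:pants} and defines a point $b\in\mathcal B$.

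Since $S\setminus\gamma$ is connected, the stabiliser of $b$ in $\KK$ is the diagonal copy of $J_K$. It acts trivially on the fibre in our trivialisation, because $J$ is abelian. By the slice theorem, $\ZZ/\KK\to\mathcal B/\KK$ is a trivial bundle near $[b]$, with fibre $\R^{\dim\mathfrak a}\times\Cone(\Theta)$. The base is semi-algebraic, so its manifold points are dense. This gives the open set $\R^d\times\Cone(\Theta)$.

At the apex the local rational homology is, up to a shift, the reduced homology of $\Theta$, which has total dimension at least $3$. At a point of an orbifold it has dimension at most $1$.
\end{proof}

\section{Maximal surfaces in pseudo-hyperbolic space}\label{sec:max}
Let $G=\mathrm{PO}_0(2,n+1)$ with $n\geq1$. Then $V=\R^{1,n}$, $\Omega$ is the future cone, and $Y=\h^n$. The Shilov boundary is $\partial_\infty\h^{2,n}$, and $V$ embeds in it by $x\mapsto[1:x:\det x]$. The inclusion of $\Omega$ extends continuously to $\R\times\overline Y$ by $(s,\eta)\mapsto[0:\eta:0]$.

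\subsection{Curves at infinity}
A direction $\eta$ thus determines a \emph{vertex} $[0:\eta:0]$ and a \emph{sawtooth}, made of the two light-like segments in the boundary of the gap that join the vertex to $\rho(\gamma)^\pm$. At a non-loxodromic puncture the points $\rho(\gamma)^\pm$ are not transverse, so they coincide or bound a light-like segment. Add all these segments to the limit set, equivariantly. By Lemma \ref{lm:cont} we obtain a closed causal curve $\Lambda$ that runs once through a maximal triple. It is a \emph{semi-positive loop} in the sense of \cite{LTW}, and it lifts to the graph of a $1$-Lipschitz map $S^1\to S^n$ in the double cover $S^1\times S^n$ of $\partial_\infty\h^{2,n}$.

\begin{prop}\label{prop:haus}
In Definition \ref{def:conv}, condition \emph{(2)} can be replaced by the Hausdorff convergence of the curves $\Lambda_k$ of $\mu_k$ to the curve $\Lambda$ of $\mu$.
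\end{prop}
\begin{proof}
The profile of $\mu_k$ is mapped into $\Lambda_k$, and $\Lambda$ meets the image of $\R\times\overline Y$ only at the vertex. So Hausdorff convergence implies (2).

Conversely, assume (1) and (2). Along a subsequence the lifts of $\Lambda_k$ converge to the graph of a $1$-Lipschitz map, with invariant projection $\Lambda'$. This contains the attracting points of all non-peripheral elements, and hence the limit set. By (2) and Lemma \ref{lm:profile} it also contains all vertices.

On the graph of a $1$-Lipschitz map all scalar products are non-positive. This determines the lift of the limit set and of the vertices up to a global sign. So we may assume that the maps defining $\Lambda$ and $\Lambda'$ agree on the corresponding closed subset of $S^1$. On each complementary interval the first map is a unit speed geodesic of length less than $\pi$, which is the only $1$-Lipschitz map with those boundary values. Hence $\Lambda'=\Lambda$.
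\end{proof}

For $n=1$ this is the notion of convergence given by \cite[Remark 2.2 and Lemma 2.4]{Tam}. In view of Remark \ref{rmk:ads}, the two augmented spaces coincide.

\subsection{Regular quartic differentials}
We use the following results.
\begin{itemize}
\item Every semi-positive loop bounds a unique complete maximal surface $\Sigma\subset\h^{2,n}$, which is a disc (\cite{LTW}). Hausdorff convergence of the loops is equivalent to smooth convergence of the surfaces on compact sets (\cite[Theorem A]{SST}).
\item A maximal representation of $\pi_1(S)$ acts freely and properly on this surface, with quotient $S$. The Gauss map of a maximal surface, with values in the symmetric space of $G$, is harmonic (\cite{CTT}).
\end{itemize}
The quartic differential of a conformal maximal immersion $\sigma$, with second fundamental form $\mathrm{II}$, is the holomorphic differential $q=\langle\mathrm{II}(\partial_z,\partial_z),\mathrm{II}(\partial_z,\partial_z)\rangle\,dz^4$. We thus have a map $\Psi(\mu)=(X,q)$ on $\RR(S)$, where $X$ is the marked conformal structure.

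A quartic differential on a nodal surface is \emph{regular} if it has poles of order at most $4$ at the nodes, with the same coefficient of $(dz/z)^4$ on the two branches. The bundle $\mathcal Q(S)$ of regular quartic differentials is pulled back from an orbifold vector bundle over the Deligne-Mumford compactification. In it, $(X_k,q_k)\to(X,q)$ means the following (see \cite{HK}, \cite{Lof}): $X_k\to X$ and, when the uniformising representations are normalised to converge on a component of $X$, the lifts of $q_k$ to the disc $\DD$ converge locally uniformly to the lift of $q$.

\begin{lemma}\label{lm:est}
Let $\sigma_k:\DD\to\h^{2,n}$ be conformal maximal immersions whose quartic differentials are locally uniformly bounded. Then their induced metrics are locally uniformly bounded. If moreover $\sigma_k$ intertwines $j_k:\Gamma\to\mathrm{Aut}(\DD)$ with $\rho_k:\Gamma\to G$, and $j_k$ converges, then a subsequence of $\rho_k$ converges up to conjugation.
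\end{lemma}
\begin{proof}
The Higgs field $\phi\,dz$ of the Gauss map is the off-diagonal part of $\partial$ in the splitting of $\R^{2,n+1}$ into the tangent plane and its orthogonal complement. Up to scalars, $\phi$ maps
\[
 \sigma\longmapsto\sigma_z\longmapsto\mathrm{II}(\partial_z,\partial_z)\longmapsto\sigma_{\bar z}\longmapsto\sigma\ .
\]
These vectors span a space containing the image of $\phi$, and $\phi^5=-(q/dz^4)\,\phi$. So the eigenvalues of $\phi$ are locally uniformly bounded.

Simpson's main estimate (\cite{Sim}, \cite[Section 2.1.1]{Moc}) bounds the norm of the Higgs field of a harmonic bundle on a smaller disc in terms of the rank, the two radii and a bound on the eigenvalues. Hence the Gauss maps are locally uniformly Lipschitz. This bounds the displacement of the image of $0$ under each generator of $\rho_k(\Gamma)$. Finally, $\sigma_z=\phi(\sigma)$ and $\sigma$ has unit norm, which bounds the induced metrics.
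\end{proof}

\begin{proof}[Proof of Theorem C]
The first statement is Proposition \ref{prop:haus}.

Let $\mu\in\RR(S,\D)$, and let $\mu_k\in\RR(S)$ be any sequence converging to $\mu$. Such sequences exist by Theorem \ref{thm:dense}. Put $(X_k,q_k)=\Psi(\mu_k)$. We show that this sequence converges to a differential on a surface with nodes $\D$, given by the maximal surfaces of $\mu$. Since this limit depends only on $\mu$, we may pass to subsequences freely.

Fix a component $S_i$ of $S\setminus\D$ and normalise as in Proposition \ref{prop:haus}. The maximal surfaces $\Sigma_k$ converge to the surface $\Sigma$ of that component. Let $\pi_k:\Sigma_k\to\DD$ be uniformisations that send a convergent sequence of base points to $0$, and let $j_k$ be the corresponding Fuchsian representations. By the Schwarz lemma, $\pi_k$ subconverges to a holomorphic map $\pi:\Sigma\to\DD$, and $j_k|_{\pi_1(S_i)}$ subconverges too. The limit representation is maximal, so it has no fixed point in $\DD$. The equivariant map $\pi$ is therefore not constant. It follows that the lifts of $q_k$ converge on some open subset of $\DD$.

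Let $\D'\subset\D$ consist of the curves whose hyperbolic length in $X_k$ tends to $0$. After Dehn twists about $\D\setminus\D'$, which do not affect the convergence of $\mu_k$, the surfaces $X_k$ subconverge to a surface $X$ with nodes $\D'$. The $q_k$ are bounded for a continuous norm pulled back from the Deligne-Mumford compactification. Otherwise $q_k/\|q_k\|$ would subconverge to a non-zero regular differential vanishing on an open subset of every component of $X$, which is absurd. So we may assume that $(X_k,q_k)\to(X,q)$.

By Lemma \ref{lm:est}, the holonomies of $\mu_k$ subconverge on every component of $S\setminus\D'$. If there were a curve in $\D\setminus\D'$, its coordinates would then subconverge in $\GG$ by Proposition \ref{prop:FN}. This contradicts Theorem \ref{thm:chart}, because the curve is a node of $\mu$. Hence $\D'=\D$, and no Dehn twists were needed.

By Lemma \ref{lm:est} the maps $\pi_k^{-1}$ are locally uniformly Lipschitz. Since $\Sigma$ is complete, they subconverge to an inverse of $\pi$. So $\pi$ identifies $\Sigma/\pi_1(S_i)$ with a component of $X$, and its quartic differential with $q$. This defines $\Psi(\mu)=(X,q)$ and proves that $\Psi(\mu_k)\to\Psi(\mu)$.

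Now let $\mu_k\to\mu$ be an arbitrary convergent sequence. By what we have just proved, we can choose $\nu_k\in\RR(S)$ such that $\Phi_{\PP,\D}(\nu_k)$ is within $1/k$ of $\Phi_{\PP,\D}(\mu_k)$ and $\Psi(\nu_k)$ is within $1/k$ of $\Psi(\mu_k)$, for fixed metrics on $\ZZ/\KK$ and $\mathcal Q(S)$. Then $\nu_k\to\mu$, and so $\Psi(\mu_k)\to\Psi(\mu)$. Thus $\Psi$ is continuous.

By properness we mean that every sequence with convergent image has a convergent subsequence. Suppose that $\Psi(\mu_k)\to(X,q)$, where $X$ has nodes $\D$. Eventually $\mu_k\in\RR(S)^{aug,\D}$. By Lemma \ref{lm:est} the holonomies subconverge on each component of $S\setminus\D$. By Theorem \ref{thm:chart}, a subsequence converges to some $\mu$ after Dehn twists about $\D$. These twists do not affect convergence to $(X,q)$, so $\Psi(\mu)=(X,q)$. Hence $\mu\in\RR(S,\D)$, and the subsequence converges without twisting.

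Finally, let $n\geq2$. Every quartic differential on a smooth surface comes from a Hitchin representation into $\mathrm{SO}_0(2,3)<G$ (\cite{Lab}, \cite{CTT}). The image of $\Psi$ is thus dense. It is closed by properness, so $\Psi$ is surjective.
\end{proof}

\end{document}
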